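\documentclass[12pt, a4paper]{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\HP}{{\mathbb H}}
\newcommand{\Mp}{{\mathbb M}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sym}[1]{\operatorname{#1}}
\newcommand{\SL}[1][\Z]{\sym{SL}(2,{#1})}
\newcommand{\e}{\sym{e}}
\newcommand{\Av}{\sym{Av}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem*{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}

\title{The Serre--Stark Theorem and Jacobi Forms of Critical Weight
on Noncongruence Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
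The known description of Jacobi forms of critical weight rests on the
theorem of Serre and Stark, and so it is confined to congruence
subgroups. We extend both to a class of noncongruence subgroups. Let
$\Delta$ define an unramified abelian cover of a congruence modular
curve, of degree prime to an integer which depends only on that curve.
We prove that the modular forms of weight $\frac12$ on all the groups
$\Delta\cap\Gamma(\ell)$ are spanned by theta series and finitely many
further forms. For large $N$ divisible by $4$, and for almost all
unramified cyclic covers of $X(N)$ of large prime degree, there are no
further forms. For these groups the Jacobi forms of critical weight and
arbitrary matrix index are given by invariants of Weil representations.
(Mathematics Subject Classification: 11F37 11F50 11F27 11G18)
\end{abstract}

\tableofcontents

\section{Introduction}

A modular form of weight $\frac12$ on a congruence subgroup is a linear
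combination of unary theta series. This is the theorem of Serre and
Stark~\cite{Se-S 77}. Skoruppa decomposed the space of these forms
under the metaplectic group~\cite{Sko 85}. He deduced that the Jacobi
forms whose index has size $n$ and whose weight has the {\it critical}
value $\frac{n+1}2$ are given by invariants of Weil
representations~\cite{Sko 08}.

The passage from Jacobi forms to elliptic modular forms
in~\cite{Sko 08} is valid for every subgroup $\Delta$ of finite index
in $\SL$. The results on critical weight are not. To extend them one
has to know the forms of weight $\frac12$ on $\Delta\cap\Gamma(\ell)$
for all $\ell$, since $\ell$ varies with the index. The theorem of
Riemann--Roch gives only the difference between the dimensions in
weights $\frac32$ and $\frac12$. The proof of Serre and Stark uses
Hecke operators and bounded denominators, and neither tool is available
for noncongruence subgroups (cf.~\cite{Be 94}, \cite{K-L 08}). We know
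of no noncongruence subgroup for which the question has been answered.

Here we answer it for a class of {\it character groups}, i.e.~of
normal subgroups of congruence subgroups with abelian quotient. Fix a
congruence subgroup $\Gamma$. We show in Theorem~\ref{thm:main} and its
corollary that there are integers $n_0$ and $\ell_0$ such that
$$
M_{\frac12}\big(\Delta\cap\Gamma(\ell)\big)
=
M_{\frac12}\big(\Gamma(\ell)\big)
+
M_{\frac12}\big(\Delta\cap\Gamma(\ell_0)\big)
\qquad(\ell_0|\ell)
$$
whenever $\Delta$ defines an unramified abelian cover of the modular
curve of $\Gamma$ of degree prime to $n_0$. The first summand consists
of theta series, and the second one does not depend on $\ell$. The
second summand is needed in general. However, if $\Gamma=\Gamma(N)$
with $N$ a large multiple of $4$, it can be omitted for all but a
proportion $O(p^{-2})$ of the unramified cyclic covers of prime degree
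$p$ (Corollary to Theorem~\ref{thm:vanishing}). For these noncongruence
subgroups the Serre--Stark theorem holds literally, at every level.

The proof moves a character close to the trivial one by an automorphism
of $\C$, and then treats it as a perturbation. The perturbation has to
be controlled uniformly in $\ell$. For this we combine the spectral gap
for {\it congruence} subgroups with an equidistribution theorem for
theta series of large level, which we derive from Skoruppa's
decomposition. It shows that such theta series are uniformly obstructed
from deforming with the character.

Several ideas are borrowed. The study of sections of flat bundles by
their first order obstructions is familiar from Green and
Lazarsfeld~\cite{G-L 87}, who work on a fixed variety. Moving torsion
points by Galois homotheties goes back to Lang's approach to the
Manin--Mumford conjecture (cf.~\cite{Hi 88}). The reduction of
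equidistribution to shifted sums of Fourier coefficients is standard
(cf.~\cite{L-S 95}). Our test function is modelled on the discrete part
of a tensor product of a holomorphic and an antiholomorphic
representation (cf.~\cite{Re 78}).

Our results fall short of a theorem for all subgroups of finite index.
Nonabelian finite covers, covers ramified at the cusps, and the
remaining abelian covers of degree not prime to $n_0$ are left open. We
also do not make $n_0$ and $\ell_0$ explicit.

The article is organized as follows. Section~\ref{sec:notation} lists
the notation. Section~\ref{sec:theta} treats theta series of large
level. Section~\ref{sec:bundles} contains the main results, and
section~\ref{sec:jacobi} applies them to Jacobi forms. The two longer
proofs, those of Theorems~\ref{thm:equidistribution}
and~\ref{thm:vanishing}, are postponed to section~\ref{sec:proofs}.

\section{Notation}
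\label{sec:notation}

We write $\tau=x+iy$ for a point of the upper half plane $\HP$, and we
put $\e(X)=\exp(2\pi iX)$, $q=\e(\tau)$ and
$(\kappa)_a=\kappa(\kappa+1)\cdots(\kappa+a-1)$. Throughout, $\Gamma$
is a congruence subgroup of $\SL$, and $N$ is a multiple of $4$ with
$\Gamma(N)\subset\Gamma$. The letter $\ell$ denotes a multiple of $N$.
Implied constants may depend on $N$ unless we say otherwise.
\begin{list}{-}{\labelwidth=50pt \leftmargin=60pt}
\item[$\theta$, $j$]
The series $\theta=\sum_{r\in\Z}q^{r^2}$, and its automorphy factor
$j(A,\tau)=\theta(A\tau)/\theta(\tau)$ for $A\in\Gamma(4)$.
\item[$\Mp$]
The metaplectic double cover of $\SL$. We regard $\Gamma(4m)$ as a
normal subgroup of $\Mp$ by means of $j$.
\item[$M(\ell)$]
The space $M_{\frac12}(\Gamma(\ell))$ of modular forms of weight
$\frac12$ with automorphy factor $j$.
\item[$X_\Gamma$]
The compact modular curve of $\Gamma$. We write $X(\ell)$ if
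$\Gamma=\Gamma(\ell)$.
\item[$S_2(\Gamma)$]
The space of cusp forms of weight $2$ on $\Gamma$.
\item[$\Theta$, $H$]
For $\vartheta\in M(\ell)$ and $h\in S_2(\Gamma(N))$, the functions
$\Theta=y^{1/4}\vartheta$ and $H=2iyh$. The same convention applies to
letters with subscripts, to vectors and to matrices.
\item[$Y(\tau)$]
The maximum of $\sym{Im}(A\tau)$ for $A\in\SL$.
\item[$\omega(m)$]
The number of primes dividing $m$.
\end{list}

\section{Theta Series of Large Level}
\label{sec:theta}

We first recall the decomposition of the forms of weight $\frac12$. Let
$O(m)$ be the group of all $a\bmod 2m$ with $a^2\equiv1\bmod4m$. Its
order is $2^{\omega(m)}$. Let $\psi$ be a character of $O(m)$ with
$\psi(-1)=1$. Consider the functions $\lambda$ on $\Z/2m\Z$ such that
$\lambda(ar)=\psi(a)\lambda(r)$ for $a\in O(m)$ and
$$
\sum_{r\equiv s\bmod 2m/d}\lambda(r)=0
\qquad\text{whenever } d>1,\ d^2|m,\ d|s .
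$$
Let $U_{m,\psi}$ be the space of the corresponding series
$\sum_{r\in\Z}\lambda(r)q^{r^2/4m}$. By \cite{Se-S 77} and
\cite[Theorems~1.8 and~5.2]{Sko 85} (see also
\cite[sections~5 and~6]{Sko 08}), the $U_{m,\psi}$ are irreducible and
pairwise nonisomorphic $\Mp$-modules, the norm
$\|\lambda\|^2=\sum_{r\bmod 2m}|\lambda(r)|^2$ is $\Mp$-invariant, and
\begin{equation}
\label{eq:decomposition}
M(\ell)=\bigoplus_{4m|\ell}\ \bigoplus_\psi U_{m,\psi}.
\end{equation}
In particular, $\Gamma(\ell)$ acts trivially on $U_{m,\psi}$ if
$4m|\ell$, and it has no nonzero invariants there otherwise. We set
$$
\T_\ell=\bigoplus_{\sym{lcm}(4m,N)=\ell}\ \bigoplus_\psi U_{m,\psi}.
$$

By a {\it function of weight} $\kappa\in\frac12\Z$ and level $\ell$ we
mean a smooth function $\Phi$ on $\HP$ such that
$\Phi(A\tau)=\big(j(A,\tau)/|j(A,\tau)|\big)^{2\kappa}\Phi(\tau)$ for
all $A\in\Gamma(\ell)$. Thus $\Theta$ has weight $\frac12$ and $H$ has
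weight $2$. The finite group $\Gamma(N)/\Gamma(\ell)$ acts on these
functions, and $\Av$ denotes the mean over this group. Scalar products
refer to the hyperbolic measure on $\Gamma(\ell)\backslash\HP$,
normalized to have total mass $1$.

On functions of weight $\kappa$ we have the Maass operators
$$
R=2iy\frac\partial{\partial\tau}+\frac\kappa2,
\qquad
L=-2iy\frac\partial{\partial\ov\tau}-\frac\kappa2,
$$
which raise and lower the weight by $2$. They obey the Leibniz rule,
the formal adjoint of $L$ is $-R$, and one has $\ov{R\Phi}=L\ov\Phi$
and $RL-LR=\kappa$. If $L\Phi=0$, it follows that
\begin{equation}
\label{eq:lowering}
LR^a\Phi=-a(\kappa+a-1)R^{a-1}\Phi .
\end{equation}
This applies to $\Theta$ and to $H$. In particular,
\begin{equation}
\label{eq:norms}
\langle R^bH,R^bH'\rangle=b!\,(b+1)!\,\langle H,H'\rangle .
\end{equation}

The spectrum of the Laplacian of weight $\frac12$ on $\Gamma(\ell)$ is
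contained in $\{\frac3{16}\}\cup[\frac{15}{64},\infty)$, and the
eigenspace of $\frac3{16}$ is $y^{1/4}M(\ell)$. This is the well-known
consequence of Selberg's bound~\cite{Sel 65} and the Shimura
correspondence for Maass forms (\cite{Sa 84}, \cite{Wa 80}). The
Laplacian in question is $-RL+\frac3{16}$. Call a function $G$ of
weight $\frac12$ {\it admissible} if $G$ and $LG$ are square
integrable. Since $\sqrt{64/3}<5$, we obtain
\begin{equation}
\label{eq:gap}
\|G\|\le5\,\|LG\|
\end{equation}
for all admissible $G$ of level $\ell$ which are orthogonal to
$y^{1/4}M(\ell)$.

Theta series of large level are equidistributed on
$\Gamma(N)\backslash\HP$ in the following sense.

\begin{Theorem}
\label{thm:equidistribution}
There are positive definite hermitian forms $\nu$ on the spaces
$\T_\ell$ with the following property. Fix $a,a'\ge0$. For
$\vartheta\in\T_\ell$ with $\nu(\vartheta,\vartheta)=1$, the function
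$$
\Av\big(R^a\Theta\cdot\ov{R^{a'}\Theta}\big)
$$
is $O(Y^{1/2})$, and as $\ell\to\infty$ it tends locally uniformly to
the constant $\delta_{aa'}\,a!\,(\frac12)_a$. The bound is uniform in
$\ell$ and $\vartheta$, and the convergence is uniform in $\vartheta$.
\end{Theorem}

We prove this in section~\ref{sec:proofs}. It implies that the product
of a theta series of large level with an antiholomorphic differential
is far from the image of $L$.

\begin{Theorem}
\label{thm:obstruction}
There is a number $\ell_1=\ell_1(N)$ with the following property. Let
$\ell>\ell_1$, and let $\Xi=\sum_\alpha\ov H_\alpha\Theta_\alpha$ be a
finite sum with $h_\alpha\in S_2(\Gamma(N))$ and
$\vartheta_\alpha\in\T_\ell$. Then
$$
\|\Xi\|\le2\,\|\Xi-LG\|+\tfrac1{50}\|G\|
$$
for every admissible $G$ of any level.
\end{Theorem}

\begin{proof}
We may take for the $H_\alpha$ a fixed orthonormal basis. Put
$$
s^2=\sum_\alpha\nu(\vartheta_\alpha,\vartheta_\alpha),
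\qquad
\Xi_{a,b}=\sum_\alpha R^a\Theta_\alpha\cdot\ov{R^bH_\alpha}.
$$
We may assume $s>0$. The $\Xi_{a,b}$ decrease rapidly at the cusps. For
$a-b=a'-b'$ we have
$$
\langle\Xi_{a,b},\Xi_{a',b'}\rangle
=
\sum_{\alpha,\beta}\int_{\Gamma(N)\backslash\HP}
\Av\big(R^a\Theta_\alpha\cdot\ov{R^{a'}\Theta_\beta}\big)\,
\ov{R^bH_\alpha}\;R^{b'}H_\beta .
$$
We polarize Theorem~\ref{thm:equidistribution} and use dominated
convergence and~\eqref{eq:norms}. This gives
\begin{equation}
\label{eq:orthogonality}
\langle\Xi_{a,b},\Xi_{a',b'}\rangle
=
\big(\delta_{aa'}\,a!\,(\tfrac12)_a\,b!\,(b+1)!+o(1)\big)\,s^2
\end{equation}
as $\ell\to\infty$, uniformly in the $\vartheta_\alpha$.

Let $D=10^8$, and consider the function of weight $-\frac32$
$$
\Psi=\sum_{a=0}^{D-1}\Big(1-\frac aD\Big)\frac{\Xi_{a,a}}{a!\,(a+1)!}.
$$
By~\eqref{eq:lowering} we have
$R\,\Xi_{a,a}=\Xi_{a+1,a}-a(a+1)\,\Xi_{a,a-1}$, and therefore
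$$
R\Psi=\frac1D\sum_{a=0}^{D-1}\frac{\Xi_{a+1,a}}{a!\,(a+1)!}.
$$
Now \eqref{eq:orthogonality} shows that $\|\Xi\|^2$ and
$\langle\Xi,\Psi\rangle$ are both $(1+o(1))s^2$, and that
\begin{align*}
\|\Psi\|^2/s^2
&\le\sum_{a\ge0}\frac{(\frac12)_a}{(a+1)!}+o(1)=2+o(1),\\
\|R\Psi\|^2/s^2
&=\frac1{D^2}\sum_{a=0}^{D-1}\frac{(\frac12)_{a+1}}{a!}+o(1)
\le10^{-4}+o(1).
\end{align*}
Here we used $(\frac12)_{a+1}/a!\le\sqrt{a+1}$. The claim follows, for
large $\ell$, on applying the Cauchy--Schwarz inequality to
$$
\langle\Xi,\Psi\rangle=\langle\Xi-LG,\Psi\rangle-\langle G,R\Psi\rangle .
\qedhere
$$
\end{proof}

\section{Modular Forms of Weight $\frac12$ and Vector Bundles}
\label{sec:bundles}

The fundamental group of $X_\Gamma$ is the quotient of $\Gamma$ by the
subgroup generated by the elements which fix a point of $\HP$ or a
cusp. We call a representation of $\Gamma$ {\it unramified} if it
factors through this quotient. An unramified unitary character $\chi$
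defines a line bundle $\V_\chi$ on $X_\Gamma$. In this way the group of
these characters is identified with $\sym{Pic}^0(X_\Gamma)$.

Let $M(\ell,\chi)$ be the space of holomorphic functions $f$ on $\HP$
which are holomorphic at the cusps and satisfy
$$
f(A\tau)=\chi(A)\,j(A,\tau)\,f(\tau)\qquad(A\in\Gamma(\ell)).
$$
The divisor of $\theta$ on $X(\ell)$ is $\frac14$ times the pullback of
the cusp $\frac12$ of $X_{\Gamma_0(4)}$. Let $D_\ell$ be its integral
part, and let $\pi:X(\ell)\to X_\Gamma$ be the projection. For any
holomorphic vector bundle $\V$ on $X_\Gamma$ we put
$$
M(\ell,\V)=\theta\cdot H^0\big(X(\ell),\pi^*\V\otimes{\mathcal O}(D_\ell)\big).
$$
Thus $M(\ell,\V_\chi)=M(\ell,\chi)$. From now on $\ell_0$ denotes a
common multiple of $N$ and of all positive integers up to $\ell_1$.

\begin{Definition}
The bundle $\V$ is {\sl tame} if
$$
M(\ell,\V)=M(\ell_0,\V)+H^0(X_\Gamma,\V)\cdot M(\ell)
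$$
for all multiples $\ell$ of $\ell_0$. An unramified representation is
tame if the associated bundle is tame.
\end{Definition}

For a unitary character $\chi\ne1$ the bundle $\V_\chi$ has no nonzero
sections. In this case tameness means that $M(\ell,\chi)=M(\ell_0,\chi)$
for all multiples $\ell$ of~$\ell_0$.

Let $h$ be an $r\times r$ matrix with entries in $S_2(\Gamma)$. Then
$\ov h\,d\ov\tau$ is a matrix of smooth $(0,1)$-forms on $X_\Gamma$. We
denote by $\V_h$ the trivial smooth bundle of rank $r$, with the
holomorphic structure whose local sections are the solutions of
$\partial s/\partial\ov\tau=\ov hs$.

\begin{Theorem}
\label{thm:rigidity}
If the operator norm of $H(\tau)$ is at most $\frac1{20}$ for all
$\tau$, then $\V_h$ is tame.
\end{Theorem}

\begin{proof}
The finite group $\Gamma(N)/\Gamma(\ell)$ acts on $M(\ell,\V_h)$, so it
suffices to consider an element $f$ of an irreducible submodule $\rho$.
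Let $\ell'$ be the smallest multiple of $N$ such that $\Gamma(\ell')$
acts trivially on $\rho$. If $\ell'\le\ell_1$, then
$f\in M(\ell_0,\V_h)$. Assume $\ell'>\ell_1$.

The components of $\Phi=y^{1/4}f$ are functions of weight $\frac12$.
They are $O(Y^{1/4})$, and $L\Phi=\ov H\Phi$, so they are admissible.
Write $\Phi=\Theta+G$, where $\Theta=y^{1/4}\vartheta$ is the
componentwise orthogonal projection onto $y^{1/4}M(\ell)$. This
projection commutes with $\Gamma(N)$. Hence the components of
$\vartheta$ involve only those $U_{m,\psi}$ which contain $\rho$. For
such a module, and for a multiple $\ell''$ of $N$, the group
$\Gamma(\ell'')$ acts trivially on $\rho$ if and only if $4m|\ell''$.
Therefore $\sym{lcm}(4m,N)=\ell'$, and the components of $\vartheta$
lie in $\T_{\ell'}$.

We have $LG=\ov H\Theta+\ov HG$. Theorem~\ref{thm:obstruction}, applied
to each component, yields
$$
\|\ov H\Theta\|\le2\|\ov HG\|+\tfrac1{50}\|G\|\le\tfrac3{25}\|G\| .
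$$
By~\eqref{eq:gap} we then have
$$
\|G\|\le5\|LG\|\le5\big(\tfrac3{25}+\tfrac1{20}\big)\|G\|
=\tfrac{17}{20}\|G\| .
$$
Thus $G=0$, $f=\vartheta$ and $\ov h\vartheta=0$. The function
$\ov{h(\tau')}\vartheta(\tau)$ is holomorphic in $(\tau,\ov{\tau'})$ and
vanishes for $\tau'=\tau$, so it vanishes identically. Hence
$\vartheta$ takes its values in the common kernel of the matrices
$\ov{h(\tau')}$. The vectors in this kernel are global sections of
$\V_h$, and the theorem follows.
\end{proof}

The hypothesis of Theorem~\ref{thm:rigidity} is analytic, but its
conclusion is algebraic. To exploit this we give $X_\Gamma$ its usual
model over $K=\Q(\e(1/N))$. The function field of this model consists
of the modular functions on $\Gamma$ with Fourier coefficients in $K$.

\begin{Lemma}
\label{lem:conjugation}
If $\V$ is tame and $\sigma\in\sym{Aut}(\C/K)$, then the conjugate
bundle $\V^\sigma$ is tame.
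\end{Lemma}

\begin{proof}
Applying $\sigma$ to Fourier coefficients preserves the function field
of every $X(\ell)$ \cite[Ch.~6]{Sh 71}. We thus obtain compatible
$\sigma$-linear automorphisms of the curves $X(\ell)$, $X_\Gamma$ and
$X_{\Gamma_0(4)}$. They preserve $D_\ell$, since the cusps of the last
curve are rational. Hence they induce $\sigma$-linear bijections
$M(\ell,\V)\to M(\ell,\V^\sigma)$. These are compatible with the change
of level and with the multiplication of sections.
\end{proof}

For $h\in S_2(\Gamma)$ put $E(\tau)=\int_i^\tau h$ and
$u=\exp(\ov E-E)$. Then $u(A\tau)=\chi_h(A)^{-1}u(\tau)$ for an
unramified unitary character $\chi_h$, and multiplication by $u$ is an
isomorphism $\V_{\chi_h}\to\V_h$. The map $h\mapsto\chi_h$ is the
universal covering of the real torus $\sym{Pic}^0(X_\Gamma)$. So, by
Theorem~\ref{thm:rigidity}, {\it the trivial character has an open
neighbourhood $\Omega$ which consists of tame characters}.

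\begin{Theorem}
\label{thm:main}
For every congruence subgroup $\Gamma$ there is an integer $n_0$ with
the following property. If $\chi\ne1$ is an unramified character of
$\Gamma$ of finite order prime to $n_0$, then
$M(\ell,\chi)=M(\ell_0,\chi)$ for all multiples $\ell$ of $\ell_0$.
\end{Theorem}

\begin{proof}
We use a theorem of Serre (see~\cite[Th\'eor\`eme~3]{Wi 02}). For an
abelian variety over a number field $K$ there is an integer $c\ge1$
such that, for every $a\in\widehat\Z^*$, some element of
$\sym{Gal}(\ov K/K)$ acts on the torsion points as multiplication by
$a^c$. We take the integer $c$ which belongs to
$\sym{Pic}^0(X_\Gamma)$.

By Weyl's theorem on polynomial sequences in a torus~\cite{We 16}, for
every $\chi$ in $\sym{Pic}^0(X_\Gamma)$ there is an integer $a\ge1$
with $\chi^{a^c}\in\Omega$. For fixed $a$ this is an open condition on
$\chi$. By compactness we can therefore always choose $a\le a_0$, with
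$a_0$ independent of $\chi$. Put $n_0=a_0!$. If the order of $\chi$ is
prime to $n_0$, it is prime to $a$. Then $\V_\chi$ is conjugate over
$K$ to the bundle of the tame character $\chi^{a^c}$, and
Lemma~\ref{lem:conjugation} applies.
\end{proof}

The kernel of such a character is not a congruence subgroup, since
$\dim M(\ell)$ is unbounded.

\begin{Corollary}
Let $\Delta$ be a normal subgroup of $\Gamma$ such that $\Gamma/\Delta$
is an abelian quotient of the fundamental group of $X_\Gamma$, of
finite order prime to $n_0$. Then
$$
M_{\frac12}\big(\Delta\cap\Gamma(\ell)\big)
=
M(\ell)+M_{\frac12}\big(\Delta\cap\Gamma(\ell_0)\big)
$$
for all multiples $\ell$ of $\ell_0$.
\end{Corollary}

\begin{proof}
The left hand side is the sum of the spaces $M(\ell,\chi)$, where
$\chi$ runs through the characters of $\Gamma/\Delta$.
\end{proof}

\begin{Remark}
The second summand cannot be dropped. The curve $X_{\Gamma_0(20)}$ has
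genus one, and $\theta$ vanishes to order $\frac54$ at one of its
cusps, say $P$. For every $\chi$ the bundle
$\V_\chi\otimes{\mathcal O}(P)$ has a nonzero section, and so
$M(20,\chi)\ne0$.
\end{Remark}

The same principle applies to most characters of arbitrary order and to
most representations of higher rank. By a {\it proper torsion coset} we
mean a translate of a proper abelian subvariety by a torsion point.

\begin{Theorem}
\label{thm:generic}
\begin{enumerate}
\item[(i)]
The unramified characters of finite order which are not tame lie in
finitely many proper torsion cosets of $\sym{Pic}^0(X_\Gamma)$. If this
abelian variety is simple, they are finite in number.
\item[(ii)]
Suppose that $X_\Gamma$ has genus at least $2$, and let $r\ge1$. In the
moduli space of stable bundles of rank $r$ and degree $0$, all points
outside a countable union of proper subvarieties are tame.
\end{enumerate}
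\end{Theorem}

\begin{proof}
(i) Suppose that these characters are Zariski dense. Then they contain
a sequence which meets each proper subvariety over $\ov\Q$ only
finitely often. The Galois orbits of such a sequence of torsion points
are equidistributed for the Haar measure~\cite{SUZ 97}. So one of them
meets $\Omega$, contradicting Lemma~\ref{lem:conjugation}. The claim
follows, since the Zariski closure of a set of torsion points is a
finite union of torsion cosets~\cite{Ra 83}.

(ii) The moduli space is irreducible and defined over $\ov\Q$, and its
points correspond to the irreducible unramified unitary
representations~\cite{N-S 65}. Those which are close to the trivial
representation form a nonempty open set. The $\V_h$ form the Kuranishi
family of the trivial bundle, so these representations give bundles
$\V_h$ with small $h$, which are tame. A nonempty open set contains a
point lying on no proper subvariety defined over $\ov\Q$. All such
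points are conjugate under $\sym{Aut}(\C/\ov\Q)$.
\end{proof}

For principal congruence subgroups of large level the finite
dimensional remainder is usually absent.

\begin{Theorem}
\label{thm:vanishing}
Let $\Gamma=\Gamma(N)$, where $N$ is a sufficiently large multiple of
$4$. There is a finite union $\Sigma$ of proper torsion cosets of
$\sym{Pic}^0(X(N))$ such that $M(\ell,\chi)=0$ for all $\ell$ and all
unramified characters $\chi\notin\Sigma$ of finite order.
\end{Theorem}

This will be proved in section~\ref{sec:proofs}.

\begin{Corollary}
Let $N$ be as in Theorem~\ref{thm:vanishing}, and let $p$ be a prime.
Among the subgroups $\Delta$ of $\Gamma(N)$ which define unramified
cyclic covers of $X(N)$ of degree $p$, all but a proportion $O(p^{-2})$
satisfy
$$
M_{\frac12}\big(\Delta\cap\Gamma(\ell)\big)=M(\ell)
\qquad\text{for all }\ell .
$$
\end{Corollary}

\begin{proof}
Let $g$ be the genus of $X(N)$. The groups $\Delta$ correspond to the
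$(p^{2g}-1)/(p-1)$ subgroups of order $p$ of $\sym{Pic}^0(X(N))$. For
large $p$, a coset in $\Sigma$ which contains a point of order $p$ is
an abelian subvariety. It contains $O(p^{2g-3})$ of these subgroups and
meets the others only in the origin.
\end{proof}

\section{Jacobi Forms of Critical Weight}
\label{sec:jacobi}

Let $F$ be a positive definite half-integral matrix of size $n$. We
write $J_{k,F}(\Gamma(\ell),\chi)$ for the space of Jacobi forms of
weight $k$ and index $F$ on $\Gamma(\ell)$ with character $\chi$, as
defined in~\cite[section~4]{Sko 08}. We omit $\chi$ if it is trivial.
Let $\sym{Th}(F)$ be the span of the series
$$
\vartheta_{F,s}(\tau,z)=\sum_{r\equiv s\bmod2F\Z^n}
\e\big(\tfrac\tau4\,r^tF^{-1}r+r^tz\big)
\qquad(s\in\Z^n).
$$
This $\Mp$-module is dual to the Weil representation of the quadratic
module $D_F=\Z^n/2F\Z^n$. Its $\Gamma(\ell)$-invariants form the space
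$J_{\frac n2,F}(\Gamma(\ell))$ of Jacobi forms of singular weight.

\begin{Theorem}
\label{thm:jacobi}
Let $\chi\ne1$ be a tame character of finite order, for instance a
character as in Theorem~\ref{thm:main}. For all $n$, all $F$ and all
multiples $\ell$ of $\ell_0$, multiplication defines an isomorphism
$$
M(\ell_0,\chi)\otimes J_{\frac n2,F}\big(\Gamma(\ell)\big)
\xrightarrow{\ \sim\ }
J_{\frac{n+1}2,F}\big(\Gamma(\ell),\chi\big).
$$
For the characters of Theorem~\ref{thm:vanishing} there is no nonzero
Jacobi form of critical weight, of any index or level.
\end{Theorem}

\begin{proof}
A Jacobi form of critical weight has a unique expansion
$\sum_sf_s\,\vartheta_{F,s}$ whose coefficients $f_s$ are modular forms
of weight $\frac12$ \cite[Theorem~5]{Sko 08}. Some congruence subgroup
acts trivially on $\sym{Th}(F)$. Hence $f_s\in M(\ell',\chi)$ for some
multiple $\ell'$ of $\ell$. This proves the last assertion. If $\chi$
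is tame, the form lies in $M(\ell_0,\chi)\otimes\sym{Th}(F)$. The group
$\Gamma(\ell)$ acts on the first factor by $\chi$. So an element of
this space transforms by $\chi$ if and only if it lies in
$M(\ell_0,\chi)\otimes\sym{Th}(F)^{\Gamma(\ell)}$.
\end{proof}

\begin{Corollary}
Let $\chi$ and $\ell$ be as in Theorem~\ref{thm:jacobi}. If, for some
prime $p\nmid\ell$, the Weil representation of the $p$-part of $D_F$
has no nonzero invariants, then
$J_{\frac{n+1}2,F}(\Gamma(\ell),\chi)=0$. In particular,
$J_{1,m}(\Gamma(\ell),\chi)=0$ unless the squarefree part of $m$
divides $\ell$.
\end{Corollary}

\begin{proof}
The Weil representation of $D_F$ is the outer tensor product of those
of its $p$-parts, and $\Gamma(\ell)$ is dense in a group which has
$\SL[\Z_p]$ as a direct factor. Hence
$\sym{Th}(F)^{\Gamma(\ell)}=0$. A cyclic quadratic module whose order
is an odd power of $p$ has no nonzero invariants
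\cite[Theorem~2]{Sko 08}.
\end{proof}

The trivial character behaves differently. The theta blocks of weight
one in \cite[Theorem~12]{Sko 08} all live on one congruence subgroup,
and their indices run through infinitely many square classes.

Finally, let $\Delta$ be one of the groups which satisfy the conclusion
of the Corollary to Theorem~\ref{thm:vanishing}, with $p$ large. Its
nontrivial characters lie outside $\Sigma$, so
Theorem~\ref{thm:jacobi} gives
$$
J_{\frac{n+1}2,F}\big(\Delta\cap\Gamma(\ell)\big)
=
J_{\frac{n+1}2,F}\big(\Gamma(\ell)\big)
$$
for all $F$ and $\ell$. The right hand side is described by invariants
of Weil representations in~\cite[Theorem~8]{Sko 08}.

\section{Proofs}
\label{sec:proofs}

It remains to prove Theorems~\ref{thm:equidistribution}
and~\ref{thm:vanishing}.

For $\vartheta\in\T_\ell$ and $\alpha\in\Mp$ write
$\vartheta|\alpha=\sum_{t\ge0}c_\alpha(t)q^t$. The group $\Mp$ acts on
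$\T_\ell$ through a finite quotient. We let $b(t)$ be the mean of
$|c_\alpha(t)|^2$ over $\Mp$, and we define the hermitian form $\nu$ by
$$
\nu(\vartheta,\vartheta)=2^{-1/2}\sum_tb(t)\,e^{-2\pi t}.
$$
If $\sym{lcm}(4m,N)=\ell$, then $4m=\ell/d$ with $d|N$. Hence all
exponents have the form $t=dr^2/\ell$ with $d|N$ and $r\ge0$.

\begin{Lemma}
\label{lem:coefficients}
Let $\varepsilon>0$. If $\vartheta\in\T_\ell$ and
$\nu(\vartheta,\vartheta)=1$, then
$b(t)\ll_\varepsilon\ell^{-1/2+\varepsilon}$ for all $t$.
\end{Lemma}

\begin{proof}
Let $\lambda_U$ be the function on $\Z/2m\Z$ which defines the
component of $\vartheta$ in $U=U_{m,\psi}$, and put
$\mu=\sum_U\|\lambda_U\|^2/\dim U$. Let $p_U(r)\le1$ be the squared
norm of the linear form $\lambda\mapsto\lambda(r)$ on $U$. The modules
$U$ are irreducible and pairwise nonisomorphic. By Schur's
orthogonality relations $b(t)$ is therefore the sum of the
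contributions of the individual $U$. For $t=r^2/4m$ with $r>0$, the
contribution of $U$ is
$$
4\,p_U(r)\,\|\lambda_U\|^2/\dim U ;
$$
for $t=0$ the factor $4$ is absent. Thus $b(t)\le4\mu$.

If $r$ is prime to $2m$, the function which takes the value $\psi(a)$
at $ar$ for $a\in O(m)$, and vanishes elsewhere, defines an element of
$U$. Hence $p_U(r)\ge2^{-\omega(m)}$. By inclusion and exclusion there
are $\gg m^{1/2-\varepsilon/2}$ such $r$ with $1\le r\le2\sqrt m$. As
$m\gg\ell$, we obtain
$$
1\gg\sum_{t\le1}b(t)\gg\mu\,\ell^{1/2-\varepsilon}.
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equidistribution}]
Let $\nu(\vartheta,\vartheta)=1$. Let $P(\tau,\tau')$ and
$P^\sharp(\tau,\tau')$ be the means of
$(\vartheta|\alpha)(\tau)\,\ov{(\vartheta|\alpha)(\tau')}$ over
$\alpha\in\Gamma(N)$ and over $\alpha\in\Mp$, respectively.

We begin with the upper bound. Averaging over the integral translations
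separates the classes of exponents $t$ modulo $1$. Applying the
Cauchy--Schwarz inequality in each class, we get, for $y\ge\sqrt3/2$,
$$
P^\sharp(\tau,\tau)
\le
\sum_tb(t)e^{-2\pi t}\cdot\sum_{k\ge0}e^{-2\pi k(2y-1)}\le2 .
$$
The function $y^{1/2}P^\sharp(\tau,\tau)$ is invariant under $\SL$, and
$P(\tau,\tau)$ is at most $[\Mp:\Gamma(N)]\,P^\sharp(\tau,\tau)$. Hence
$\Av|\Theta|^2\ll Y^{1/2}$. By Cauchy's estimates,
$|R^a\Theta(\tau)|^2$ is at most a constant times the integral of
$|\Theta|^2$ over the hyperbolic disc of radius $1$ around $\tau$. This
proves the asserted bound.

It also shows that the functions $P$, which are holomorphic in
$(\tau,\ov{\tau'})$, form a normal family. Let $P_\infty$ be the limit
of a sequence of them along which $\ell\to\infty$. We claim that
\begin{equation}
\label{eq:limit}P_\infty(\tau,\tau')=\big((\tau-\ov{\tau'})/2i\big)^{-1/2}.
\end{equation}

The function $\xi\mapsto P(\tau+\xi,\tau'+\xi)$ on $\R$ has period $N$.
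By Lemma~\ref{lem:coefficients} its $k$-th Fourier coefficient is
$$
\ll\ell^{-1/2+\varepsilon}
\sum_{d,d'|N}\ \sum_{dr^2-d'r'^2=k\ell/N}
\exp\big(-2\pi(dr^2y+d'r'^2y')/\ell\big),
$$
where $y'=\sym{Im}\tau'$ and $r,r'\ge0$. Fix $k\ne0$. By the divisor
bound for the representations of a nonzero integer by a fixed binary
quadratic form, the inner sum has $O(\ell^\varepsilon)$ terms with
$r,r'\le\ell$. The other terms contribute $O(1)$, because each of $r$,
$r'$ determines the other. So this Fourier coefficient tends to $0$,
and $P_\infty$ is invariant under all real translations.

The matrices $A\in\SL[\R]$, with lower row $(c,d)$, such that
$$
P_\infty(A\tau,A\tau')
=
\sqrt{c\tau+d}\;\ov{\sqrt{c\tau'+d}}\;P_\infty(\tau,\tau')
$$
form a group. It contains $\Gamma(N)$ and all translations, so it is
$\SL[\R]$. Thus $P_\infty(\tau,\tau)=\kappa y^{-1/2}$ with a constant
$\kappa$. Since $P^\sharp$ is a mean of finitely many transforms of
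$P$, it has the same limit. From
$$
1=\nu(\vartheta,\vartheta)
=2^{-1/2}\int_0^1P^\sharp(x+\tfrac i2,x+\tfrac i2)\,dx
$$
we find $\kappa=1$. As $P_\infty$ is determined by its values on the
diagonal, \eqref{eq:limit} follows.

Locally uniform limits of holomorphic functions may be differentiated.
Hence $\Av(R^a\Theta\cdot\ov{R^{a'}\Theta})$ converges, with its
derivatives, to a function $P_{a,a'}$ which transforms with weight
$2(a-a')$ under the whole group $\SL[\R]$. Such a function is constant,
and it is zero unless $a=a'$. We have $P_{0,0}=1$, and
by~\eqref{eq:lowering}
$$
0=LP_{a+1,a}=P_{a+1,a+1}-(a+1)(a+\tfrac12)P_{a,a}.
$$
So $P_{a,a}=a!\,(\frac12)_a$. The limit does not depend on the
sequence, which proves the uniformity in $\vartheta$.
\end{proof}

For the rest of this section let $\Gamma=\Gamma(N)$, and let all
implied constants be independent of $N$. Call a function of weight
$-\frac32$ and level $\ell$ {\it exact} if it is an $L^2$-limit of
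functions $LG$ with $G$ admissible. If $\Xi$ is exact, then
\eqref{eq:gap} and integration by parts give
\begin{equation}
\label{eq:exact}
|\langle\Xi,\Psi\rangle|\le5\,\|\Xi\|\,\|R\Psi\|
\end{equation}
for all $\Psi$ with compact support on $\Gamma(\ell)\backslash\HP$. For
$\vartheta\in M(\ell)$ let $Z(\vartheta)$ be the space of all
$h\in S_2(\Gamma)$ such that $\ov H\Theta$ is exact.

\begin{Lemma}
\label{lem:codimension}
If $N$ is large and $\vartheta\ne0$, the codimension of $Z(\vartheta)$
in $S_2(\Gamma)$ is $\gg N^3$.
\end{Lemma}

\begin{proof}
A function $B$ of weight $-2$ with compact support on
$\Gamma\backslash\HP$ defines a smooth $(0,1)$-form on $X(N)$. By the
Hodge decomposition, $B=\ov H+Lu$ with $h\in S_2(\Gamma)$ and a smooth
function $u$ on $X(N)$. The difference $B\Theta-\ov H\Theta=L(u\Theta)$
is exact. It is thus enough to find a space of such $B$, of dimension
$\gg N^3$, in which $B\Theta$ is exact only for $B=0$.

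We regard a function of level $\ell$ as the vector of its transforms
under $\Gamma/\Gamma(\ell)$, and we integrate over
$\Gamma\backslash\HP$. In this proof we use the unnormalized hyperbolic
area, which does not affect~\eqref{eq:exact}. The total area is of
order $N^3$. Let $\Pi(\tau)$ be the orthogonal projection onto the line
spanned by the vector $\Theta(\tau)$. This line defines a holomorphic
map from $X(\ell)$ to a projective space, of degree at most
$\deg D_\ell$. The energy of a holomorphic map is a constant multiple
of its degree. So, for the Hilbert--Schmidt norm, the mean of
$|\nabla\Pi|^2$ over $\Gamma\backslash\HP$ is $O(1)$.

Consider the points $p\in\Gamma\backslash\HP$ with $Y(p)\le10$. They
make up more than $\frac9{10}$ of the area, and their injectivity
radius tends to infinity with $N$. Let $\Pi_p$ be the mean of $\Pi$
over the disc of radius $r\le1$ around $p$. By Poincar\'e's inequality,
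the mean of $\|\Pi-\Pi_p\|^2$ over this disc is $O(r^2)$ on average
over $p$. We fix an absolute constant $r$ such that it is at most
$\frac12$ for at least half of these points, and we call such points
good. For good $p$ we have $\sym{tr}\Pi_p=1$ and
$\sym{tr}\Pi_p^2\ge\frac12$. So there is a unit vector $v_p$ with
$(\Pi_pv_p,v_p)\ge\frac12$.

The function
$$
k_p(\tau)=(y\sym{Im}p)^{3/4}\;\ov{\big((\tau-\ov p)/2i\big)}^{\,-3/2}
$$
is annihilated by $R$ in weight $-\frac32$. Its absolute value is
$\cosh(t/2)^{-3/2}$, where $t$ is the distance from $\tau$ to $p$. Let
$w$ be a smooth function which equals $1$ on $(-\infty,-1]$ and $0$ on
$[0,\infty)$, and put $\Psi_p=w(t-r')\,k_pv_p$. If $N$ is large in
terms of $r'$, the disc of radius $r'$ around $p$ embeds into
$\Gamma\backslash\HP$, and $\Psi_p$ extends to a function of weight
$-\frac32$ and level $\ell$. We have $\|R\Psi_p\|^2\ll e^{-r'/2}$.

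Choose a smooth function $0\le\varphi_p\le1$ which is supported in the
disc of radius $r$, away from the zeros of the vector $\Theta$, and
which equals $1$ on all but a small part of this disc. Define the
scalar function $B_p$ of weight $-2$ by
$B_p\Theta=\varphi_p\,\Pi\Psi_p$. For $r'\ge2$ we have
$$
s_p:=\langle B_p\Theta,\Psi_p\rangle\ge\|B_p\Theta\|^2,
\qquad s_p\gg1 .
$$
We can therefore fix an absolute constant $r'$ with
$\|R\Psi_p\|^2\le s_p/100$.

Take a maximal set of good points whose mutual distances exceed $2r'$.
It has $\gg N^3$ elements. Let $B=\sum a_pB_p$ and
$\Psi=\sum a_p\Psi_p$, where $p$ runs through this set, and put
$s=\sum|a_p|^2s_p$. If $B\Theta$ is exact, \eqref{eq:exact} gives
$s\le5\sqrt s\,\sqrt{s/100}$. Hence all $a_p$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
By semicontinuity, the characters with $M(\ell_0,\chi)\ne0$ form a
closed subvariety of $\sym{Pic}^0(X(N))$. In view of
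Theorem~\ref{thm:generic}(i) and~\cite{Ra 83}, it suffices to show that
this subvariety is proper. Suppose that it is not.

For each irreducible representation $\rho$ of $\Gamma/\Gamma(\ell_0)$
choose a primitive idempotent $e_\rho$ of the group algebra which
belongs to $\rho$. We claim that
\begin{equation}
\label{eq:union}
S_2(\Gamma)=\bigcup_\rho\ \bigcup_{0\ne\vartheta\in e_\rho M(\ell_0)}Z(\vartheta).
\end{equation}
Let $h\in S_2(\Gamma)$. By our assumption there are a $\rho$, a
sequence of positive numbers $t\to0$, and admissible functions
$\Phi_t=e_\rho\Phi_t$ of level $\ell_0$ and norm $1$ with
$L\Phi_t=t\ov H\Phi_t$. By~\eqref{eq:gap}, the distance of $\Phi_t$
from the finite dimensional space $y^{1/4}e_\rho M(\ell_0)$ is $O(t)$,
with a constant depending on $h$. So a subsequence converges to a
nonzero element $\Theta$ of this space. The functions
$\ov H\Phi_t=L(\Phi_t/t)$ are exact, and hence so is their limit
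$\ov H\Theta$. This proves~\eqref{eq:union}.

The dimension $\mu_\rho$ of $e_\rho M(\ell_0)$ is the multiplicity of
$\rho$ in~\eqref{eq:decomposition}. If $\rho$ occurs in $U_{m,\psi}$,
then $\rho$ determines $\sym{lcm}(4m,N)$, as we saw in the proof of
Theorem~\ref{thm:rigidity}. It also determines the components of $\psi$
at the primes $p\nmid N$. Indeed, $U_{m,\psi}$ is an outer tensor
product of local factors, the factor at such a prime is determined by
$\rho$, and the even and the odd local factors are not isomorphic
\cite[section~6]{Sko 08}. So $\rho$ occurs in
$O_\varepsilon(N^\varepsilon)$ of the $U_{m,\psi}$. By Clifford's
theorem its multiplicity in each of them is at most
$[\Mp:\Gamma]^{1/2}$. Thus $\mu_\rho\ll_\varepsilon N^{3/2+\varepsilon}$.

The condition $h\in Z(\vartheta)$ is given by bilinear equations in
$\ov h$ and $\vartheta$. The part of~\eqref{eq:union} which belongs to
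$\rho$ is therefore the projection of an algebraic set fibred over a
projective space of dimension $\mu_\rho-1$. By
Lemma~\ref{lem:codimension} its codimension in $S_2(\Gamma)$ is at
least $cN^3-\mu_\rho$, with an absolute constant $c>0$. For large $N$
this is positive for each of the finitely many $\rho$, which
contradicts~\eqref{eq:union}.
\end{proof}

\end{document}
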